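\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\Law}{\mathcal L}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}
\title[First-order approximation of SVRG-LD]{First-order approximation of stochastic variance reduced gradient Langevin dynamics by stochastic delay equations, with polynomial dependence on the temperature}
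\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that stochastic variance reduced gradient Langevin dynamics with step size $\eta$ stays within Wasserstein-1 distance $O(\eta)$ of its stochastic delay differential equation, uniformly in time and in the epoch length. Only Lipschitz gradients and dissipativity are assumed, and the order is optimal. For nonconvex potentials the constant is polynomial in the inverse temperature, although the mixing time can be exponential, and a polynomial loss cannot be avoided. For strongly convex potentials with Lipschitz Hessian the bound is uniform down to zero temperature.
\end{abstract}
\maketitle

\section{Introduction}

Consider the minimization of a finite sum
\[
P(\omega)=\frac1n\sum_{i=1}^n\psi_i(\omega),\qquad \omega\in\R^d,
\]
and let $\omega^*$ be a global minimizer. Stochastic variance reduced gradient Langevin dynamics (SVRG-LD), due to Dubey et al.\ \cite{Dub}, has a step size $\eta>0$, an epoch length $m\ge1$ and a temperature $\delta\ge0$. With mini-batches of size one it reads $\omega_0=x_0$ and
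\begin{equation}\label{alg}
\omega_{k+1}=\omega_k-\eta\big[\nabla\psi_{i_{k+1}}(\omega_k)-\nabla\psi_{i_{k+1}}(\omega_k^\circ)+\nabla P(\omega_k^\circ)\big]+\sqrt{\eta\delta}\,G_{k+1}.
\end{equation}
Here $\omega_k^\circ=\omega_{m\lfloor k/m\rfloor}$ is the \emph{snapshot}, the $i_k$ are uniform on $\{1,\dots,n\}$, the $G_k$ are standard normal in $\R^d$, and all these variables are independent. The outputs are $\omega_0,\omega_m,\omega_{2m},\dots$. The case $\delta=0$ is the SVRG algorithm of \cite{JZ}.

This paper determines the order in $\eta$ of the Wasserstein-1 distance between \eqref{alg} and its modified equation, which is a stochastic delay differential equation (SDDE).

\subsection{Literature review}
The SDDE was introduced by Chen, Lu and Xu \cite{CLX}. They work under Assumptions \ref{A1} and \ref{A2} below, together with bounds on three derivatives of the drift and of the diffusion coefficient. For $\eta\le\delta\le1$ their main theorem (in the arXiv version) bounds the distance at the ends of epochs by
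\begin{equation}\label{old}
\frac{C}{1-a}\Big(1+|\ln\eta|+\frac{\delta}{\eta^{1/4}}+\lambda_0^{-2}e^{\lambda_0}\Big)(\eta\delta)^{1/2},
\end{equation}
where $\lambda_0=\frac\gamma4e^{-c_0K/\delta}$, $a=e^{c_0K/\delta-\lambda_0m\eta}$ and $c_0=2L/\gamma+3/2$. At fixed temperature this has order $\eta^{1/4}$. In the nonconvex case $K>0$ it is exponential in $1/\delta$, and the requirement $a<1$ forces exponentially long epochs. The blow-up at low temperature is raised as a problem in the conclusion of \cite{CLX}. For $\delta=0$, Zhang, Tian and Ding \cite{ZTD} obtained order $\eta$ on a bounded time interval, for test functions with two bounded derivatives.

More is known about the distance from Langevin algorithms to the Langevin diffusion or to its Gibbs measure. Li and Wang \cite{LW} prove a uniform bound of order $\eta$ for stochastic gradient Langevin dynamics (SGLD), with Lipschitz Hessians and a warm start. Zhou and Chen \cite{ZC} bound the stationary bias of a tamed nonconvex scheme to the same order. For strongly convex $P$ with a merely Lipschitz gradient, a first-order bias was proved by Pedrotti and Whalley \cite{PeW} for the unadjusted Langevin algorithm and by Paulin and Whalley \cite{PaW2} for SGLD. Variance reduced samplers are analysed in \cite{KS,LYZ}. The uniform-in-time estimates known to us all pass through a contraction rate or a functional inequality. For a multi-well potential the constants involved are exponential in $1/\delta$.

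\subsection{Motivations, contributions and methods}
One would like a bound $C\eta$ that holds for all times, epoch lengths and temperatures. We prove the following.
\begin{itemize}
\item Under Assumptions \ref{A1} and \ref{A2} alone, the error is at most $C\eta\,\delta^{-d-9/2}$ for $0<\delta\le1$ (Theorem \ref{T1}). The same estimate holds between the algorithm and the Langevin diffusion. To our knowledge, a uniform bound polynomial in $1/\delta$ is new even for $n=1$, which is the unadjusted Langevin algorithm.
\item If $K\le\delta$, the error is at most $C\eta$ with $C$ independent of $\delta$ (Theorem \ref{T2}). In the range $\eta\le\delta\le1$ of \cite{CLX} no further smoothness is needed. With a Lipschitz Hessian the bound extends down to $\delta=0$.
\item The order $\eta$ is optimal. The temperature-free bound is false for nonconvex $P$: at $\delta=\eta$ the error need not tend to zero (Proposition \ref{sharp}).
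\end{itemize}

The main new tool is Proposition \ref{shadow}, a perturbation bound that is polynomial in the \emph{logarithm} of the mixing time. For stationary laws of finite chains, insensitivity to the spectral gap under relative perturbations is classical \cite{OC,TVW}. We need a version for all times in $\R^d$, and obtain it from a discrete Tanaka inequality.

Several ingredients are adapted from earlier work. We use reflection coupling with a concave distance \cite{Ebe}, coupling by change of measure \cite{ATW}, and analyticity of symmetric semigroups by interpolation \cite{Ste}. The stochastic gradient is absorbed into the Gaussian noise as in \cite{PaW1,PaW2}. The Euler error is treated by a forward-backward martingale decomposition in the manner of \cite{LZ}; see \cite{PeW,Mor} for other approaches to Lipschitz drifts. Theorem \ref{T2} also uses the Lindeberg principle, as \cite{CLX} does, and the exchangeable-pair symmetry of \cite{Bon,FK}.

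\subsection{Assumptions}
Let $I$ be uniform on $\{1,\dots,n\}$. The first two assumptions are those of \cite{CLX} and are in force throughout.

\begin{assumption}\label{A1}
The $\psi_i$ are $C^1$, and $\E|\nabla\psi_I(x)-\nabla\psi_I(y)|^4\le L^4|x-y|^4$ for all $x,y$.
\end{assumption}

We let $\bar L\ge L$ be a common Lipschitz constant of the $\nabla\psi_i$. One can always take $\bar L=n^{1/4}L$, and $\bar L=L$ if every $\psi_i$ is $L$-smooth.

\begin{assumption}\label{A2}
There are $\gamma>0$ and $K\ge0$ such that for all $x,y$,
\[
\langle x-y,\nabla P(x)-\nabla P(y)\rangle\ge\gamma|x-y|^2-K .
\]
\end{assumption}

Necessarily $\gamma\le L$. The next assumption, also made in \cite{CLX}, is used only in Theorem \ref{T2}(ii).

\begin{assumption}\label{A3}
$\nabla^2P$ exists and is $A$-Lipschitz in operator norm.
\end{assumption}

We always suppose $0<\eta\le\min\{1,\gamma/(64L^2)\}$. The starting point $x_0$ is deterministic; for a random one, integrate the bounds.

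\subsection{Notations}
We write $\Law(Y)$ for the law of $Y$ and $\|Y\|_p=(\E|Y|^p)^{1/p}$, with the Hilbert--Schmidt norm for matrices. The Wasserstein distance $\W_p$ is the infimum of $\|Y-Y'\|_p$ over couplings. It is applied both to laws and to random vectors. Constants $C,c>0$ may change from line to line. We use the conventions $0/0=0$ and $K/0=\infty$ for $K>0$. Optimal couplings for a continuous cost can be chosen measurably in their marginals \cite[Corollary 5.22]{Vil}, and conditional couplings are always chosen in this way.

Section \ref{S2} states the results, Sections \ref{S3} and \ref{S4} prove the two theorems, and Section \ref{S5} concludes. The examples are verified in Appendix \ref{AppA}. The auxiliary lemmas are proved in Appendices \ref{AppB} and \ref{AppC}.

\section{Motivation and main results}\label{S2}

Put $b=-\nabla P$ and
\[
\xi_i(x,y)=\nabla P(x)-\nabla P(y)-\nabla\psi_i(x)+\nabla\psi_i(y),\qquad \Sigma(x,y)=\E[\xi_I\xi_I^{\rm T}](x,y).
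\]
Then $\E\xi_I=0$, and \eqref{alg} becomes
\[
\omega_{k+1}=\omega_k+\eta b(\omega_k)+\eta\,\xi_{i_{k+1}}(\omega_k,\omega_k^\circ)+\sqrt{\eta\delta}\,G_{k+1}.
\]
Matching the mean and covariance of a step gives the SDDE of \cite{CLX},
\begin{equation}\label{sdde}
\dd X_t=b(X_t)\dd t+\big(\eta\Sigma(X_t,X_t^\circ)+\delta I_d\big)^{1/2}\dd B_t,\qquad X_0=x_0,
\end{equation}
where $X_t^\circ=X_{m\eta\lfloor t/(m\eta)\rfloor}$. No hypothesis on the square root is needed. Let $\sigma(x,y)$ be the $d\times n$ matrix with columns $n^{-1/2}\xi_i(x,y)$. Then $\sigma\sigma^{\rm T}=\Sigma$, $\sigma(x,x)=0$, and $\sigma$ is $L$-Lipschitz in each variable. For independent Brownian motions $B$ in $\R^n$ and $W$ in $\R^d$, the equation
\begin{equation}\label{sdde2}
\dd X_t=b(X_t)\dd t+\sqrt\eta\,\sigma(X_t,X_t^\circ)\dd B_t+\sqrt\delta\,\dd W_t
\end{equation}
has a unique strong solution. On each epoch \eqref{sdde} and \eqref{sdde2} pose the same martingale problem. Hence \eqref{sdde} has a weak solution, unique in law, and its law is that of \eqref{sdde2}.

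We also use the Langevin diffusion
\[
\dd Z_t=b(Z_t)\dd t+\sqrt\delta\,\dd W_t,\qquad Z_0=x_0.
\]
Its semigroup is denoted by $(S_t)$. For $\delta>0$ its reversible measure is $\pi_\delta\propto e^{-2P/\delta}$. The quantity to be bounded is
\[
\Err(\eta,\delta)=\sup_{m\ge1}\,\sup_{k\ge0}\,\W_1(\omega_k,X_{k\eta}).
\]

\begin{theorem}\label{T1}
Under Assumptions \ref{A1} and \ref{A2}, for all $\delta>0$, $m\ge1$ and $k\ge0$,
\[
\W_1(\omega_k,Z_{k\eta})+\W_1(X_{k\eta},Z_{k\eta})\le C\Big(1+\frac{K+|x_0-\omega^*|^2}{\delta}\Big)^{d+5}\sqrt\delta\,\eta,
\]
where $C$ depends only on $d,\gamma,\bar L$. In particular $\Err(\eta,\delta)$ obeys the same bound.
\end{theorem}

\begin{theorem}\label{T2}
Under Assumptions \ref{A1} and \ref{A2}, for $0\le\delta\le1$,
\[
\Err(\eta,\delta)\le C\,e^{16LK/(\gamma\delta)}\big(1+K+|x_0-\omega^*|^2\big)^{3/2}\,\eta
\]
in each of the following cases:
\begin{enumerate}
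\item[(i)] $\eta\le\delta$, with $C$ depending only on $d,\gamma,L$;
\item[(ii)] Assumption \ref{A3} holds, with $C$ depending only on $d,\gamma,\bar L,A$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $0\le\delta\le1$. The constants below do not depend on $\eta$, $\delta$ or $m$.
\begin{enumerate}
\item[(a)] If $\delta>0$, then $\Err(\eta,\delta)$ and $\limsup_k\W_1(\Law(\omega_k),\pi_\delta)$ are at most $C\eta\,\delta^{-d-9/2}$. Both tend to zero along $\delta=\eta^\beta$ when $0\le\beta<1/(d+9/2)$.
\item[(b)] If $K\le\delta$, and either $\eta\le\delta$ or Assumption \ref{A3} holds, then $\Err(\eta,\delta)\le C\eta$. This includes SVRG for strongly convex $P$ with Lipschitz Hessian.
\end{enumerate}
\end{corollary}

For comparison, when $K>0$ the bound \eqref{old} tends to zero only if $\delta\ge c/|\ln\eta|$. The next result limits what can be improved.

\begin{proposition}\label{sharp}
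There are examples with $d=1$, satisfying Assumptions \ref{A1} and \ref{A2}, of each of the following.
\begin{enumerate}
\item[(i)] A quadratic problem with $\Err(\eta,\delta)\ge\eta/10$ whenever $1/\eta\in\mathbb N$ and $\delta\ge0$.
\item[(ii)] A fixed nonconvex problem with $\liminf_{\eta\to0}\Err(\eta,\eta)>0$. Hence no bound $C\eta\delta^{-a}$ with $a<1$ holds in general, even for $\eta\le\delta$.
\item[(iii)] Problems with $P(x)=x^2/2$, $L=2$, $x_0=1$ and $n=1/\eta$, for which $\Err(\eta,0)\ge c\eta^{3/4}$ when $\eta$ is small. Hence $\bar L$ cannot be replaced by $L$ in Theorem \ref{T2}(ii).
\end{enumerate}
\end{proposition}

\section{The proof of Theorem \ref{T1}}\label{S3}

The proof has two steps. We first compare the algorithm and the SDDE with $Z$ over a bounded time, in $\W_p$ with $p$ of the order of the logarithm of the mixing time. We then show that errors of this kind accumulate only by a power of $p$.

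\subsection{Preliminary lemmas}
From now on we translate so that $\omega^*=0$. Then $|b(x)|\le L|x|$ and $\langle x,b(x)\rangle\le K-\gamma|x|^2$. Moreover,
\begin{equation}\label{xi}
\|\xi_I(x,y)\|_4\le2L|x-y|,\quad|\xi_i(x,y)|\le2\bar L|x-y|,\quad\tr\Sigma(x,y)\le L^2|x-y|^2.
\end{equation}
We use two standard inequalities for $q\ge2$. If $\E[D\mid Y]=0$, then
\begin{equation}\label{mart}
\|Y+D\|_q^2\le\|Y\|_q^2+(q-1)\|D\|_q^2,
\end{equation}
because $t\mapsto\|Y+tD\|_q^2$ has derivative $0$ at $0$ and second derivative at most $2(q-1)\|D\|_q^2$. If $\dd Y=\beta\,\dd t+H\,\dd B$, then It\^o's formula and H\"older's inequality give
\begin{equation}\label{ito}
\tfrac{\dd}{\dd t}\|Y_t\|_q^2\le2\|Y_t\|_q^{2-q}\,\E\big[|Y_t|^{q-2}\langle Y_t,\beta_t\rangle\big]+(q-1)\|H_t\|_q^2 .
\end{equation}
The next four lemmas are proved in Appendix \ref{AppB}.

\begin{lemma}\label{mom}
Let $q\ge2$, and put $L_q=L$ if $q\le4$ and $L_q=\bar L$ otherwise. If $\eta\le\gamma/(16qL_q^2)$, then $\|\omega_k\|_q^2$ and $\|X_t\|_q^2$ are at most $|x_0|^2+(2K+qd\delta)/\gamma$ at all times. The same bound holds for $\|Z_t\|_q^2$, with no condition on $\eta$.
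\end{lemma}

\begin{lemma}\label{refl}
Let $\delta\le1$, $\kappa=e^{-4LK/(\gamma\delta)}>0$ and $\lambda=\gamma\kappa/4$. There is an increasing concave function $f$ with $\kappa r\le f(r)\le2r$ and the following property. For every continuous adapted process $X$ and every $v\in\R^d$, there are a predictable orthogonal matrix process $O$ and a process $D$ such that, with $W'=\int O\,\dd W$,
\[
D_t=v+\int_0^t\big(b(X_s+D_s)-b(X_s)\big)\dd s+\sqrt\delta\,(W'_t-W_t)
\]
and $\E f(|D_t|)\le e^{-\lambda t}f(|v|)$. For $t\le2$ we also have $\E|D_t|\le C_L|v|$ and $\E|D_t|^2\le C_L(|v|+|v|^2)$. In particular, taking $X=Z$,
\begin{equation}\label{lipdecay}
\Lip(S_th)\le2\kappa^{-1}e^{-\lambda t}\Lip(h).
\end{equation}
\end{lemma}

A \emph{block} is a run of $N\le2/\eta$ consecutive steps, begun at an arbitrary step with current point $x$ and snapshot $y$, and reindexed from $0$. For any path on a block, the superscript $\circ$ denotes $y$ until the first epoch ends, and afterwards the value of that path at the latest end of an epoch.

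\begin{lemma}\label{euler}
Let $\hat Z$ and $\hat X$ be the Euler schemes of step $\eta$ for $Z$ and for \eqref{sdde2} on a block, driven by the same Brownian motions as $Z$ and $X$. For $k\le N$:
\begin{enumerate}
\item[(a)] if $\delta=1$ and $p\ge2$, then $\|Z_{k\eta}-\hat Z_{k\eta}\|_p\le C_{d,L}(\sqrt p+|x|)\eta$;
\item[(b)] if $0\le\delta\le1$, then $\|X_{k\eta}-\hat X_{k\eta}\|_2\le C_{d,L}(1+|x|+|y|)\eta$.
\end{enumerate}
\end{lemma}

The last lemma is an $L^p$ form, for bounded noise, of the Gaussian convolution inequality used in \cite{PaW1,PaW2}.

\begin{lemma}\label{conv}
Let $\zeta$ be centred with $|\zeta|\le a$, and let $G$ be an independent standard normal vector. Then $\W_p(G+\zeta,G)\le C_d\sqrt p\,a^2$ for $p\ge2$.
\end{lemma}

\subsection{Approximation over a bounded time}
Replace $\psi_i$ by $\delta^{-1}\psi_i(\sqrt\delta\,\cdot)$. This divides all three processes by $\sqrt\delta$, preserves $L,\bar L,\gamma$, and replaces $(\delta,K)$ by $(1,K/\delta)$. So it suffices to prove Theorem \ref{T1} for $\delta=1$. We assume this for the rest of the section, where constants depend only on $d,\gamma,\bar L$. Put
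\[
\ell_j=2\kappa^{-1}e^{-\lambda j},\qquad p=C_0(1+K+|x_0|^2),\qquad M^2=1+(2+2d)/\gamma.
\]
Since $\sum_j(j+1)\ell_j\le C\kappa^{-3}=Ce^{12LK/\gamma}$, we can fix $C_0\ge2$, depending only on $\gamma$ and $\bar L$, so that
\begin{equation}\label{pchoice}
\sum_{j\ge0}(j+1)\ell_j\le e^{p/2}.
\end{equation}
If $\eta>\gamma/(32p\bar L^2)$, Lemma \ref{mom} with $q=2$ bounds the distances in Theorem \ref{T1} by $C\sqrt p\le Cp^{3/2}\eta$, and we are done. So assume $\eta\le\gamma/(32p\bar L^2)$. Then the same lemma gives
\begin{equation}\label{2p}
\|\omega_k\|_{2p}\le M\sqrt p,\qquad\|X_t\|_{2p}\le M\sqrt p .
\end{equation}

\begin{proposition}\label{local}
Let $m_k$ stand for $\Law(\omega_k)$ for all $k$, or for $\Law(X_{k\eta})$ for all $k$. Then $\W_p(m_{k+l},m_kS_{l\eta})\le Cp^2\eta$ whenever $l\eta\le2$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{conv} at each step, conditionally on the past, with $\zeta=\sqrt\eta\,\xi_{i_{j+1}}(\omega_j,\omega_j^\circ)$. This realizes the algorithm as
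\[
\omega_{j+1}=\omega_j+\eta b(\omega_j)+\sqrt\eta\,(G'_{j+1}+r_{j+1}),
\]
where $G'_{j+1}$ is standard normal and independent of the past. Both coupled vectors are centred, so the $r_j$ are martingale differences. By \eqref{xi} and \eqref{2p},
\[
\|r_{j+1}\|_p\le C\sqrt p\,\eta\,\|\omega_j-\omega_j^\circ\|_{2p}^2\le Cp^{3/2}\eta.
\]
By \eqref{mart}, a sum of at most $2/\eta$ consecutive terms $\sqrt\eta\,r_j$ has $L^p$ norm at most $Cp^2\eta$. By Gronwall's inequality, $\omega_{k+l}$ is then within $Cp^2\eta$ in $L^p$ of the scheme $\hat Z$ started from $\omega_k$ and driven by the $G'_j$. Lemma \ref{euler}(a) completes this case.

For the SDDE, start $Z$ from $X_{k\eta}$ and drive it by the Brownian motion of \eqref{sdde}. We have
\[
\|(I_d+\eta\Sigma)^{1/2}-I_d\|_{\HS}\le\tfrac\eta2\tr\Sigma\le\tfrac\eta2L^2|X_t-X_t^\circ|^2 .
\]
By \eqref{ito} and \eqref{2p}, the stochastic integral in $X-Z$ has $L^p$ norm at most $Cp^{3/2}\eta$. Gronwall's inequality finishes the proof.
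\end{proof}

\subsection{Approximation over all times}
Fix $T\in[1,2]$, and write $S=S_T$ and $R=eM\sqrt p$. We first need a local Harnack estimate and a bound on the variation of $S^jh(x)$ in $j$.

\begin{lemma}\label{harnack}
For all $x,z$ and all $g$ of at most linear growth, $|Sg(z)|^2\le e^{C|x-z|^2}Sg^2(x)$. If $|x-z|\le p^{-1/2}$, then also
\[
|Sg(z)-Sg(x)|\le C|x-z|\Big(\sqrt p\;S|g|(x)+e^{-p/2}\big(Sg^2(x)\big)^{1/2}\Big).
\]
\end{lemma}

\begin{proof}
Let $Z$ start at $x$ and put $r=|x-z|$. The process $Z_t+(1-t/T)(z-x)$ starts at $z$ and ends at $Z_T$. It solves the Langevin equation with an extra drift $\beta_t$ satisfying $|\beta_t|\le(L+1)r$. By Girsanov's theorem,
\[
Sg(z)=\E[Dg(Z_T)],\qquad D=\exp\Big(-\int_0^T\beta\cdot\dd W-\frac12\int_0^T|\beta|^2\dd t\Big).
\]
The first claim follows from $\E D^2\le e^{Cr^2}$.

Now let $r\sqrt p\le1$, so that $\|D-1\|_4\le Cr$. The stochastic integral has quadratic variation at most $Cr^2$. Hence $|D-1|\le Cr\sqrt p$ outside an event $E$ of probability at most $2e^{-2p}$. Split $\E[|D-1||g(Z_T)|]$ according to $E$, and use H\"older's inequality with exponents $4,4,2$ on $E$.
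\end{proof}

\begin{lemma}\label{var}
If $\Lip(h)\le1$, $h(0)=0$ and $|x|\le R$, then
\[
\sum_{j\ge0}|S^{j+1}h(x)-S^jh(x)|\le Cp^{5/2}.
\]
\end{lemma}

\begin{proof}
Put $F(t)=S_th(x)$ and $\pi=\pi_1$. Lemma \ref{mom} gives $|F|\le C\sqrt p$ and, letting $t\to\infty$, $\int|z|^2\dd\pi\le Cp$. So a centred ball of radius $C\sqrt p$ has $\pi$-measure at least $1/2$. Average the inequality $|S_1g(x)|^2\le e^{C|x-z|^2}S_1g^2(z)$ over $z$ in this ball. By invariance of $\pi$,
\[
|S_1g(x)|\le e^{Cp}\|g\|_{L^2(\pi)}.
\]
By reversibility, $S_t=e^{t\mathcal A}$ on $L^2(\pi)$ with $\mathcal A$ self-adjoint and nonpositive. Therefore $\Psi(w)=S_1(e^{w\mathcal A}h)(x)$ is holomorphic on $\{\operatorname{Re}w>0\}$ and bounded there by $C\sqrt p\,e^{Cp}$. For $w>0$ it equals $F(1+w)$, so it is bounded by $C\sqrt p$. The three-lines theorem in the variable $\log w$ gives
\[
|\Psi(te^{i\varphi})|\le C\sqrt p\,e^{Cp|\varphi|},\qquad t>0,\quad|\varphi|\le\pi/4 .
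\]
Cauchy's estimate on the disc of centre $t$ and radius $t/(2p)$ now yields $|F'(1+t)|\le Cp^{3/2}/t$.

Thus the $j$-th term of the sum is at most $Cp^{3/2}/(j+1)$, the cases $j\le1$ following from the bound on $F$. The terms with $j\le e^p$ contribute at most $Cp^{5/2}$. By \eqref{lipdecay} the $j$-th term is also at most $\ell_j\E|Z_T-x|\le C\sqrt p\,\ell_j$, where $Z_0=x$. Finally, $\sum_{j>e^p}\ell_j\le1$ by \eqref{pchoice}.
\end{proof}

\begin{proposition}\label{shadow}
Let $\mu_0,\dots,\mu_J$ be probability measures with $\int|z|^p\dd\mu_j\le(M\sqrt p)^p$ for all $j$, and $\W_p(\mu_{j+1},\mu_jS)\le\e$ for $j<J$. Then
\[
\W_1(\mu_J,\mu_0S^J)\le Cp^{d+3}\e,
\]
with $C$ independent of $J$.
\end{proposition}

\begin{proof}
The left side is at most $C\sqrt p$ by Lemma \ref{mom}. So we may assume $\e\le c_1p^{-d-1/2}$ for a small constant $c_1$ chosen below. Fix $h$ with $\Lip(h)\le1$ and $h(0)=0$. Put $u_j=S^jh$, $\nu_j=\mu_{J-j}$ and $\theta_j=e^{-p/2}\ell_j$. Then $\Lip(u_j)\le\ell_j$ and $\sum\theta_j\le1$. Define
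\[
o_j(x)=S\big(|u_j-u_{j+1}(x)|\big)(x),\qquad\Theta=\sum_{j=0}^{J-1}\nu_{j+1}(o_j).
\]
Thus $o_j(x)$ is the mean absolute deviation of $u_j(Z_T)$ when $Z_0=x$.

By Gronwall's inequality, $Z_T$ is within $L^2$ distance $C$ of the deterministic flow. So the standard deviation of $u_j(Z_T)$ is at most $C\ell_j$, and in particular $o_j\le C\ell_j$. Hence Lemma \ref{harnack} gives a radius $\rho=c/\sqrt p$ such that
\begin{equation}\label{H}
|Sg(z)-Sg(x)|\le\frac{|z-x|}{\rho}\Big(\frac12S|g|(x)+\theta_j\Big)
\end{equation}
whenever $|z-x|\le\rho$ and $|g|\le|u_j-u_{j+1}(x)|$. We take $c_1$ small enough that $e\e\le\rho$.

\smallskip
\emph{Step 1: the error is controlled by $\Theta$.} For $0\le j<J$, let $(Y,Y')$ be a $\W_p$-optimal coupling of $\nu_j$ and $\nu_{j+1}S$, and set $\Delta_j=\E|u_j(Y)-u_j(Y')|$. Clearly $\Delta_0\le\e$. Let $j\ge1$. On the event $\{|Y-Y'|\le e\e\}$ apply \eqref{H} with index $j-1$, $x=Y$ and $g=u_{j-1}-u_j(x)$. On its complement use $\E[|Y-Y'|;|Y-Y'|>e\e]\le e^{1-p}\e$. We obtain
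\[
\Delta_j\le\frac{e\e}{\rho}\big(\nu_j(o_{j-1})+\theta_{j-1}\big)+e^{1-p}\ell_j\e .
\]
Since $\mu_J(h)-\mu_0(S^Jh)=\sum_{j<J}\big(\nu_j(u_j)-\nu_{j+1}(Su_j)\big)$, it follows that
\begin{equation}\label{step1}
|\mu_J(h)-\mu_0(S^Jh)|\le\sum_{j<J}\Delta_j\le C\sqrt p\,\e\,(1+\Theta).
\end{equation}

\emph{Step 2: a Tanaka inequality.} Fix $x$ with $|x|\le R$. Let $U$ be the closed ball of centre $x$ and radius $\rho$, and put $a=u_{j+1}(x)$. Both functions $g_\pm=(u_j-a)^\pm$ satisfy $Sg_\pm(x)=o_j(x)/2$. So for $z\in U$, \eqref{H} gives
\[
\tfrac14o_j(x)-\theta_j\le Sg_\pm(z)\le\tfrac34o_j(x)+\theta_j .
\]
The upper bound implies $o_j(z)\le2S|u_j-a|(z)\le3o_j(x)+4\theta_j$. Combining this with the lower bound, we get for every $z\in\R^d$
\begin{equation}\label{tanaka}
S|u_j-a|(z)-|u_{j+1}(z)-a|=2\min_\pm Sg_\pm(z)\ge\tfrac16o_j(z)\mathbf 1_U(z)-3\theta_j .
\end{equation}
Let $\Phi_j=\nu_j(|u_j-u_j(x)|)$. By the definition of $\Delta_j$,
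\[
\nu_{j+1}(S|u_j-a|)\le\nu_j(|u_j-a|)+\Delta_j\le\Phi_j+|u_{j+1}(x)-u_j(x)|+\Delta_j .
\]
Integrating \eqref{tanaka} against $\nu_{j+1}$ therefore gives
\[
\tfrac16\nu_{j+1}(o_j\mathbf 1_U)\le\Phi_j-\Phi_{j+1}+|u_{j+1}(x)-u_j(x)|+\Delta_j+3\theta_j .
\]
Sum over $j$, using $\Phi_J\ge0$, $\Phi_0\le C\sqrt p$, Lemma \ref{var} and \eqref{step1}:
\begin{equation}\label{cell}
\sum_{j<J}\nu_{j+1}(o_j\mathbf 1_U)\le Cp^{5/2}+C\sqrt p\,\e\,(1+\Theta).
\end{equation}

\emph{Step 3: covering.} The set $\{|z|\le R\}$ is covered by at most $(1+2R/\rho)^d\le Cp^d$ such balls $U$. Its complement has $\nu_j$-measure at most $e^{-p}$, so it contributes at most $Ce^{-p}\sum\ell_j\le C$ to $\Theta$. By \eqref{cell},
\[
\Theta\le Cp^{d+5/2}+Cp^{d+1/2}\e\,(1+\Theta).
\]
Choose $c_1$ so that $Cp^{d+1/2}\e\le1/2$. As $\Theta$ is finite, $\Theta\le Cp^{d+5/2}$. Insert this in \eqref{step1} and take the supremum over $h$.
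\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $N=\lceil1/\eta\rceil$ and $T=N\eta$, and write $k=JN+l$ with $0\le l<N$. By \eqref{2p} and Proposition \ref{local}, the measures $\mu_j=m_{jN}$ satisfy the hypotheses of Proposition \ref{shadow} with $\e=Cp^2\eta$. Synchronous coupling shows that $S_{l\eta}$ expands $\W_1$ by at most $e^{2L}$. Hence
\[
\W_1(m_k,\Law(Z_{k\eta}))\le\e+e^{2L}\W_1(\mu_J,\mu_0S^J)\le Cp^{d+5}\eta .
\]
Undoing the scaling gives the theorem.
\end{proof}

\section{The proof of Theorem \ref{T2}}\label{S4}

The comparison with $Z$ deteriorates as $\delta\to0$, so we now compare the algorithm with the SDDE directly. We first do so on one block, and then join the blocks by reflection coupling. Constants depend on the parameters listed in Theorem \ref{T2}. We may assume $K/\delta<\infty$.

\subsection{Approximation on one block}
Two normal approximation results are needed, one for each case. They are proved in Appendix \ref{AppC}.

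\begin{lemma}\label{lind}
Let $N\eta\le2$ and $\varsigma>0$, and let $v_k\in\R^d$ be deterministic. Put $Y_0=Y_0'=x$ and
\[
Y_k=Y_{k-1}+\eta b(Y_{k-1})+v_k+\varsigma G_k+\zeta_k ,
\]
and define $Y'$ in the same way with $\zeta'_k$ in place of $\zeta_k$. Suppose that all noises are independent, that $\zeta_k,\zeta_k'$ are centred with the same covariance, and that $\E|\zeta_k|^3+\E|\zeta_k'|^3\le\beta$. Then $\W_1(Y_N,Y_N')\le C_{d,L}\,\beta/\varsigma^2$.
\end{lemma}

\begin{lemma}\label{clt}
Let $\zeta_1,\dots,\zeta_N$ be independent and centred with $|\zeta_k|\le a$. Let $\Lambda$ be the covariance of their sum, possibly singular. Then $\W_1\big(\Law(\sum\zeta_k),\mathcal N(0,\Lambda)\big)\le Cda$ for an absolute constant $C$.
\end{lemma}

We claim no novelty for Lemma \ref{clt}; see \cite{FSWW} for sharp bounds with general covariance.

\begin{proposition}\label{block}
Start the algorithm and the SDDE on a block from the same $(x,y)$, and let $V=1+|x|+|y|$. They can be coupled so that
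\[
\E|\omega_N-X_{N\eta}|+\sqrt\eta\,\E|\omega_N^\circ-X_{N\eta}^\circ|\le C\eta V^3 .
\]
\end{proposition}

\begin{proof}
Let $\delta'=\eta$ in case (i) and $\delta'=0$ in case (ii). Write the Brownian forcing of each process as $\sqrt{\delta-\delta'}\,W^1+\sqrt{\delta'}\,W^2$, with $W^1,W^2$ independent. Let $w_k^1,w_k^2$ be the increments of these two terms over step $k$. Define $z_0=Y_0=x$ and
\begin{align*}
z_k&=z_{k-1}+\eta b(z_{k-1})+w_k^1,\\
Y_k&=Y_{k-1}+\eta b(Y_{k-1})+w_k^1+w_k^2+\zeta_k,\qquad\zeta_k=\eta\,\xi_{i_k}(z_{k-1},z_{k-1}^\circ).
\end{align*}
Define $Y'$ like $Y$, with $\zeta_k'=\sqrt\eta\,\sigma(z_{k-1},z_{k-1}^\circ)(B_{k\eta}-B_{(k-1)\eta})$ in place of $\zeta_k$.

Gronwall's and Doob's inequalities give $\|\max_k|z_k|\|_3\le CV$. The martingale increments that distinguish $\omega,\hat X,Y,Y'$ from $z$ have $L^2$ norm at most $C\eta V$. By orthogonality and Gronwall's inequality,
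\begin{equation}\label{near}
\omega_k,\ \hat X_{k\eta},\ Y_k,\ Y_k'\quad\text{are within $C\sqrt\eta\,V$ of $z_k$ in $L^2$.}
\end{equation}
Consequently the martingale increments of $\omega-Y$ and $\hat X-Y'$ have $L^2$ norm at most $C\eta^{3/2}V$. The same argument, together with Lemma \ref{euler}(b), yields
\begin{equation}\label{freeze}
\|\omega_N-Y_N\|_2+\|X_{N\eta}-Y_N'\|_2\le C\eta V .
\end{equation}

Now condition on $W^1$. The $\zeta_k$ become independent and centred, and the $\zeta_k'$ become independent Gaussian vectors with the same covariances. We claim that the conditional $\W_1$ distance between $Y_N$ and $Y_N'$ has expectation at most $C\eta V^3$.

In case (i), apply Lemma \ref{lind} with $\varsigma=\eta$ and $\beta=C\eta^3\max_k|z_k-z_k^\circ|^3$.

In case (ii), Taylor's formula gives
\[
Y_k-z_k=\big(I_d+\eta\nabla b(z_{k-1})\big)(Y_{k-1}-z_{k-1})+\zeta_k+\eta r_k,\qquad|r_k|\le A|Y_{k-1}-z_{k-1}|^2 .
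\]
By \eqref{near}, $Y_N$ is within $C\eta V^2$ in $L^1$ of $z_N+\sum_kJ_k\zeta_k$. Here the matrices $J_k$ depend only on $W^1$ and have operator norm at most $e^{2L}$. The same holds for $Y_N'$ with $\zeta_k'$ and the same $J_k$. Apply Lemma \ref{clt} with $a=2e^{2L}\bar L\eta\max_k|z_k-z_k^\circ|$. This proves the claim.

Finally, give the two processes the same $W^1$. Conditionally on $W^1$, couple their remaining randomness so that $(Y_N,Y_N')$ is optimal. Each estimate in \eqref{near} and \eqref{freeze} involves only one of the two processes, so it remains valid. Thus $\E|\omega_N-X_{N\eta}|\le C\eta V^3$. By \eqref{near} and Lemma \ref{euler}(b), both snapshots are within $C\sqrt\eta\,V$ of $z_N^\circ$ in $L^2$.
\end{proof}

\subsection{Joining the blocks}
Let $f,\kappa,\lambda$ be as in Lemma \ref{refl}. Note that $f$ is $2$-Lipschitz.

\begin{lemma}\label{stab}
Let $X,X'$ solve \eqref{sdde2} on a block from $(x,y)$ and $(x',y')$. Put $r=|x-x'|$ and $\vartheta=\sqrt\eta\,(r+\sqrt r+|y-y'|)$. There is a coupling such that, for $t\le N\eta$,
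\[
\E f(|X_t-X_t'|)\le e^{-\lambda t}f(r)+C\vartheta,\qquad\E|X_t-X_t'|\le Cr+C\vartheta .
\]
\end{lemma}

\begin{proof}
Drive $X$ by $(B,W)$, and take $D,W'$ from Lemma \ref{refl} with $v=x'-x$. Drive $X'$ by $(B,W')$, which is again a Brownian motion. Then $H=X'-X-D$ starts at $0$ and satisfies
\[
\dd H=\big(b(X')-b(X+D)\big)\dd t+\sqrt\eta\,\big(\sigma(X',X'^\circ)-\sigma(X,X^\circ)\big)\dd B .
\]
Gronwall's inequality gives $\sup_t\|H_t\|_2\le C\sqrt\eta\,(\sup_t\|D_t\|_2+|y-y'|)\le C\vartheta$. Both claims now follow from Lemma \ref{refl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $\mathcal V=(1+K+|x_0|^2)^{3/2}$. By Lemma \ref{mom} the error is at most $C\mathcal V$, so we may assume $\eta\le c\kappa^4$ with $c$ small. Fix $k$ and let $N=\lceil1/\eta\rceil$. Divide the first $k$ steps into an initial block of fewer than $N$ steps, followed by blocks of exactly $N$ steps.

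We couple the two processes block by block. Suppose that at the start of a block the algorithm is in state $(x,y)$ and the SDDE is in state $(x',y')$. Introduce an auxiliary SDDE started from $(x,y)$. Couple it to the algorithm by Proposition \ref{block}, couple it to the true SDDE by Lemma \ref{stab}, and glue the two couplings. Lemma \ref{mom} with $q=4$ gives $\E V^3\le C\mathcal V$ on every block.

Number the blocks from $0$. At the end of block $j$, let $a_j=\E f(|\omega-X|)$ and $c_j=\E|\omega^\circ-X^\circ|$. Put $\alpha=\kappa^{-1}\max_ja_j$ and $\bar c=\max_jc_j$, so that $\E|\omega-X|\le\alpha$ at the end of every block. The initial states coincide, so $a_0\le C\eta\mathcal V$ and $c_0\le C\sqrt\eta\,\mathcal V$. Next, using $N\eta\ge1$ and Jensen's inequality,
\begin{align*}
a_{j+1}&\le e^{-\lambda}a_j+C\sqrt\eta\,(\alpha+\sqrt\alpha+\bar c)+C\eta\mathcal V,\\
c_{j+1}&\le\max\big\{c_j,\ C\alpha+C\sqrt\eta\,(\sqrt\alpha+\bar c+\mathcal V)\big\}.
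\end{align*}
The two entries in the maximum correspond to blocks in which no epoch ends and blocks in which one does. As $\eta$ is small, the second line gives $\bar c\le C(\alpha+\sqrt\eta\,\mathcal V)$. Since $1-e^{-\lambda}\ge c\kappa$, the first line then gives
\[
\kappa^2\alpha\le C\big(\sqrt\eta\,\alpha+\sqrt{\eta\alpha}+\eta\mathcal V\big).
\]
The first term on the right is absorbed because $\eta\le c\kappa^4$, and the second by Young's inequality. Hence $\W_1(\omega_k,X_{k\eta})\le\alpha\le C\kappa^{-4}\eta\mathcal V$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (a) follows from Theorem \ref{T1}, since \eqref{lipdecay} implies $\W_1(\Law(Z_t),\pi_\delta)\to0$. Part (b) is immediate from Theorem \ref{T2}.
\end{proof}

\section{Conclusion}\label{S5}

Under Assumptions \ref{A1} and \ref{A2}, the SDDE approximates SVRG-LD to the optimal order $\eta$ at every positive temperature, for all times and all epoch lengths. The worst-case dependence on the temperature is polynomial.

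Two questions are not settled here. First, the best exponent $a$ in a bound $C\eta\delta^{-a}$ lies between $1$ and $d+9/2$, and we do not know whether it must grow with $d$. Second, we do not know whether Assumption \ref{A3} can be dropped from the temperature-free bound when $\delta<\eta$. We have also not tracked the dependence of $C$ on $d$, nor optimized the constant $16$ in Theorem \ref{T2}.

\appendix
\section{Proof of Proposition \ref{sharp}}\label{AppA}

(i) Take $n=1$, $\psi_1(x)=x^2/2$, $x_0=1$ and $k=1/\eta$. The means differ by
\[
e^{-1}-(1-\eta)^{1/\eta}\ge e^{-1}(1-e^{-\eta/2})\ge\eta/10.
\]

(ii) Let $s(x)=\min\{x^+,1\}$. Let $b(x)$ equal
\[
-x,\qquad-1,\qquad x-101,\qquad1,\qquad301-x
\]
on $(-\infty,1]$, $[1,100]$, $[100,102]$, $[102,300]$, $[300,\infty)$ respectively. Take $n=2$, $\psi_{1,2}'=-b\pm s$ and $x_0=0$. The assumptions hold because $b,s$ are Lipschitz and $b(x)+x$ is bounded. Let $\delta=\eta$ and $k=m=\lceil e^{102/\eta}\rceil$. During the first epoch,
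\begin{align*}
\omega_{j+1}&=\omega_j+\eta\big(b(\omega_j)+\epsilon_{j+1}s(\omega_j)+G_{j+1}\big),\\
\dd X_t&=b(X_t)\dd t+\sqrt{\eta(1+s(X_t)^2)}\,\dd B_t,
\end{align*}
where the $\epsilon_j$ are independent symmetric signs.

Suppose $\omega_m\ge100$. Let $l$ be the first index with $\omega_l\ge100$, and let $j<l$ be the last index before it with $\omega_j\le1$. Then $\omega_{j+1}\le1+\eta G_{j+1}$, and therefore
\[
G_{j+1}+\sum_{i=j+2}^l(-1+\epsilon_i+G_i)\ge99/\eta .
\]
For $\theta=1.05$ we have $-\theta+\ln\cosh\theta+\theta^2/2<0$. The maximal inequality for the exponential supermartingale and a union bound over $j$ give
\[
\PP(\omega_m\ge100)\le Cm\,e^{-103.95/\eta}\to0.
\]

For the diffusion, put $\Phi(x)=-\int_0^x2b/(1+s^2)$. Then $\Phi(x)=x^2$ for $x\le0$, $0\le\Phi\le101$ on $[0,200]$, $\Phi$ decreases on $[101,301]$, and $\Phi(300)<0$. The hitting time $\tau$ of $301$ satisfies
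\[
\E\tau=\int_0^{301}\!\int_{-\infty}^v\frac{2e^{(\Phi(v)-\Phi(u))/\eta}}{\eta(1+s(u)^2)}\,\dd u\,\dd v\le C\eta^{-1}e^{101/\eta}=o(m\eta).
\]
The invariant law is $\nu\propto(1+s^2)^{-1}e^{-\Phi/\eta}$. The diffusion is monotone in its starting point, so for all $t$,
\[
\PP_{301}(X_t\le200)\le\frac{\nu((-\infty,200])}{\nu((-\infty,301])}\to0\qquad(\eta\to0).
\]
By the strong Markov property, $\PP(X_{m\eta}>200)\to1$. Hence $\liminf\Err(\eta,\eta)\ge100$.

(iii) Take $\psi_{1,2}'(x)=(1\pm n^{1/4})x$ and $\psi_i'(x)=x$ for $i\ge3$, with $k=m=n=1/\eta$. Assumption \ref{A1} holds with $L=2$. With probability $(1-2/n)^n\to e^{-2}$, the indices $1,2$ are never drawn, and then $\omega_n=(1-\eta)^n$.

In law, the SDDE is $\dd X=-X\dd t+\epsilon(X-1)\dd B$ with $\epsilon=\sqrt2\,\eta^{3/4}$. Hence $X_1=e^{-1}+\epsilon Y+O_{L^2}(\epsilon^2)$, where $Y=\int_0^1e^{t-1}(e^{-t}-1)\dd B_t$ is a nondegenerate Gaussian variable. For small $c>0$ this gives
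\[
\PP\big(|X_1-(1-\eta)^n|\le c\epsilon\big)\le0.1+o(1).
\]
Since $e^{-2}>0.13$, every coupling has $\E|X_1-\omega_n|\ge(0.03-o(1))c\epsilon$. \qed

\section{Proofs of the lemmas in Section \ref{S3}}\label{AppB}

\subsection{Proof of Lemma \ref{mom}}
Let $\mathcal M$ be the asserted bound, and suppose it holds up to step $k$. We have
\[
|x+\eta b(x)|^2\le(1-2\gamma\eta+L^2\eta^2)|x|^2+2K\eta.
\]
Use \eqref{mart} and \eqref{xi} for the term $\eta\xi$, and \eqref{ito} for the Gaussian term. This gives
\begin{align*}
\|\omega_{k+1}\|_q^2&\le\big(1-2\gamma\eta+L^2\eta^2+16(q-1)L_q^2\eta^2\big)\mathcal M+\eta(2K+qd\delta)\\
&\le(1-\gamma\eta)\mathcal M+\gamma\eta\mathcal M=\mathcal M .
\end{align*}
For $\varphi(t)=\|X_t\|_q^2$, consider an epoch whose snapshot satisfies the bound. There \eqref{ito} gives
\[
\varphi'\le-2\gamma\varphi+2K+(q-1)\big(2\eta L^2(\varphi+\mathcal M)+d\delta\big)\le-\tfrac32\gamma(\varphi-\mathcal M).
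\]
So $\varphi\le\mathcal M$ by induction over the epochs. For $Z$, omit the terms containing $\eta$. \qed

\subsection{Proof of Lemma \ref{refl}}
Put $\mathbf e=D/|D|$. Solve the equation for $D$ with $O=I_d-2\mathbf e\mathbf e^{\rm T}$ until $D$ hits $0$; its coefficients are locally Lipschitz away from $0$ and grow at most linearly. Afterwards set $D=0$ and $O=I_d$. Before that time, $r=|D|$ satisfies
\[
\dd r=\beta_t\,\dd t-2\sqrt\delta\,\mathbf e\cdot\dd W,\qquad\beta_t\le\min\{Lr,\ K/r-\gamma r\}.
\]
If $K=0$, take $f(r)=r$. Otherwise put $r_0=\sqrt{2K/\gamma}$ and $a=2Lr_0/\delta$, so that $\kappa=e^{-ar_0}$. Take $f(r)=\kappa r+(1-e^{-ar})/a$. For $r\le r_0$ we have $f'\le2e^{-ar}$, so
\[
\beta f'+2\delta f''\le(2Lr_0-2\delta a)e^{-ar}\le-2L\kappa r\le-\lambda f .
\]
For $r\ge r_0$ we have $\beta f'+2\delta f''\le-\gamma\kappa r/2\le-\lambda f$. It\^o's formula gives the contraction.

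The bound on $\E r_t$ follows from $\beta\le Lr$. The function $g(r)=r\sqrt{1+r^2}$ satisfies $rg'\le2g$ and $g''\le3g$, so $\E g(r_t)\le e^{(2L+6)t}g(|v|)$. Since $r^2\le g(r)\le r+r^2$, the second moment bound follows. \qed

\subsection{Proof of Lemma \ref{euler}}
We start with a quadrature estimate.

\begin{lemma}\label{quad}
Let $N\eta\le2$, let $f_0,\dots,f_{N-1}:\R^d\to\R^d$ be $1$-Lipschitz, and for a path $u$ put
\[
Q(u)=\sum_{k<N}\int_0^\eta\big[f_k(u_{k\eta+\theta})-f_k(u_{k\eta})\big]\dd\theta .
\]
Let $U_t=W_t+\int_0^tv_s\dd s$, where $v$ is adapted and constant on each $[k\eta,(k+1)\eta)$. Then for $p\ge2$,
\[
\|Q(U)\|_p\le C_d\,\eta\Big(\sqrt p+\Big\|\int_0^{N\eta}|v_s|^2\dd s\Big\|_{p/2}^{1/2}\Big).
\]
\end{lemma}

\begin{proof}
First let $v=0$. Fix $\theta=2h\in(0,\eta]$, and put $s_k=k\eta+h$ and $F_k^\pm=f_k(W_{s_k\pm h})-f_k(W_{s_k})$. The $k$-th integrand is $F_k^+-F_k^-$. Let
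\[
\alpha_k^+=\E[F_k^+\mid W_s,\,s\le s_k],\qquad\alpha_k^-=\E[F_k^-\mid W_s,\,s\ge s_k].
\]
Under these conditionings, $W_{s_k+h}$ has law $\mathcal N(W_{s_k},hI_d)$, and $W_{s_k-h}$ has law $\mathcal N\big((1-h/s_k)W_{s_k},h(1-h/s_k)I_d\big)$. Therefore
\[
|\alpha_k^+-\alpha_k^-|\le\frac h{s_k}\big(|W_{s_k}|+\sqrt{hd}\big).
\]
Since $s_k\ge(2k+1)h$, we get $\sum_k\|\alpha_k^+-\alpha_k^-\|_p\le C\sqrt p\sum_{k<N}\sqrt{h/(2k+1)}\le C\sqrt p$.

The variables $F_k^+-\alpha_k^+$ are forward martingale differences, and the $F_k^--\alpha_k^-$ are backward martingale differences. Conditionally, each coordinate is a centred $\sqrt h$-Lipschitz function of a standard normal vector. By Gaussian concentration it is sub-Gaussian with variance proxy $h$. As $Nh\le1$, both martingale sums have $L^p$ norm at most $C\sqrt p$. Integrating in $\theta$ gives $\|Q(W)\|_p\le C\eta\sqrt p$ for all $p\ge2$. Hence $\E e^{c|Q(W)|^2/\eta^2}\le2$.

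For general $v$, let $D^\pm=\exp(\pm\int v\cdot\dd W-\frac12\int|v|^2)$. Both have mean one, by conditioning step by step. By Girsanov's theorem, $\Gamma=e^{c|Q(U)|^2/\eta^2}D^-$ has mean at most $2$. Moreover,
\[
c|Q(U)|^2/\eta^2=\ln\Gamma+\ln D^++\int|v|^2 .
\]
By Markov's inequality, the positive parts of $\ln\Gamma$ and $\ln D^+$ have exponential tails. So their $L^{p/2}$ norms are at most $Cp$, and the claim follows.
\end{proof}

We prove both parts of Lemma \ref{euler} together. For (a), set $\sigma=0$ and $y=0$ and write $X,\hat X$ for $Z,\hat Z$. For (b), set $p=2$. Let $V=\sqrt p+|x|+|y|$, $t_k=k\eta$ and $\underline t=\eta\lfloor t/\eta\rfloor$. The scheme is interpolated as usual, with coefficients frozen at time $\underline t$. Gronwall's inequality gives $\|\hat X_t\|_p\le CV$ and $\|\hat X_t-\hat X_{\underline t}\|_p\le C\sqrt\eta\,V$. We claim that
\begin{equation}\label{drift}
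\Big\|\int_0^t\big(b(\hat X_s)-b(\hat X_{\underline s})\big)\dd s\Big\|_p\le C\eta V,\qquad t\le N\eta .
\end{equation}
If $\delta=0$, then $\|\hat X_s-\hat X_{\underline s}\|_p\le C\eta V$ and the claim is immediate.

Let $\delta>0$. Let $z_k$ be the Euler scheme with the same $B$ and without the term $\sqrt\delta\,W$. Gronwall's inequality gives $\|\hat X_{t_k}-z_k\|_p\le C\sqrt{p\delta}$. On $[t_k,t_{k+1})$ define $v$ by
\[
\sqrt\delta\,v=b(\hat X_{t_k})-b(z_k)+\big(\sigma(\hat X_{t_k},\hat X_{t_k}^\circ)-\sigma(z_k,z_k^\circ)\big)\frac{B_{t_{k+1}}-B_{t_k}}{\sqrt\eta}.
\]
Then $\|v_t\|_p\le C\sqrt p$. With $U=W+\int v$ we have
\[
\hat X_{t_k}=z_k+\sqrt\delta\,U_{t_k},\qquad\|\hat X_t-z_k-\sqrt\delta\,U_t\|_p\le C\eta V\quad(t_k\le t\le t_{k+1}).
\]
Conditionally on $B$, the $z_k$ are deterministic and $v$ is adapted to $W$. Lemma \ref{quad} with $f_k(u)=b(z_k+\sqrt\delta\,u)/(L\sqrt\delta)$ therefore proves \eqref{drift} at grid times. An incomplete last step adds at most $C\eta^{3/2}V$.

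In case (b), It\^o's isometry also gives
\[
\sqrt\eta\,\Big\|\int_0^t\big(\sigma(\hat X_s,\hat X_s^\circ)-\sigma(\hat X_{\underline s},\hat X_s^\circ)\big)\dd B_s\Big\|_2\le C\eta V.
\]
Thus $\hat X$ solves \eqref{sdde2} up to an additive error of $L^p$ norm at most $C\eta V$. Gronwall's inequality completes the proof. \qed

\subsection{Proof of Lemma \ref{conv}}
If $a\ge1$, use $\W_p\le a\le a^2$. Let $a\le1$. The laws of $G+t\zeta$, $0\le t\le1$, solve the continuity equation with velocity
\[
v_t(x)=\E[\zeta\mid G+t\zeta=x]=\frac{\E[\zeta e^{\phi}]}{\E[e^\phi]},\qquad\phi=t\langle\zeta,x\rangle-\tfrac12t^2|\zeta|^2 .
\]
This field is bounded and Lipschitz, so its flow transports these laws. The function $s\mapsto\E[\zeta e^{s\phi}]/\E[e^{s\phi}]$ vanishes at $0$. Its derivative is a covariance of $\zeta$ and $\phi$ under a tilted law, so its norm is at most $a\sup|\phi|$. Hence $|v_t(x)|\le a^2(|x|+1/2)$, and
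\[
\W_p(G+\zeta,G)\le\int_0^1\|v_t(G+t\zeta)\|_p\,\dd t\le a^2\big(\|G\|_p+3/2\big)\le C_d\sqrt p\,a^2 .
\]
\qed

\section{Proofs of the lemmas in Section \ref{S4}}\label{AppC}

\subsection{Proof of Lemma \ref{lind}}
Only the Lipschitz constant of $b$ is used. By mollification we may take $b$ and the $1$-Lipschitz test function $h$ to be smooth.

Consider any chain of the stated form, run for $1\le l\le N$ steps, and write $Y^x_l$ for its endpoint when it starts at $x$. We claim that
\begin{equation}\label{shift}
\big\|\Law(Y_l^x+w')-\Law(Y_l^{x+w})\big\|_{\rm TV}\le\frac{C(|w|+|w'|)}{\varsigma\sqrt l}.
\end{equation}
Indeed, $Y_j^x+w+(j/l)(w'-w)$ solves the recursion from $x+w$, with each $G_j$ shifted by a predictable vector of length at most $(1+2L)(|w|+|w'|)/(\varsigma l)$. The relative entropy of the shifted noise is at most half the sum of the squared lengths. Pinsker's inequality gives \eqref{shift}.

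Let $R_{k,j}$ be the transition operators of $Y'$, and put $u_k=R_{k,N}h$. Then $|\nabla u_k|\le e^{2L}$. Differentiating one step gives $\nabla u_k=R_{k,k+1}\nabla u_{k+1}+\eta\phi_k$ with $|\phi_k|\le C$. Hence, for $k<N$,
\[
\nabla u_k=g_k+r_k,\qquad g_k=R_{k,N}\nabla h+\eta\sum_{j=k+1}^{N-1}R_{k,j}\phi_j,\qquad r_k=\eta\phi_k .
\]
Set $g_N=0$ and $r_N=\nabla h$. Then $\sum_k\|r_k\|_\infty\le C$. By \eqref{shift} with $w'=0$, and since $N\eta\le2$,
\[
\Lip(g_k)\le\frac{C}{\varsigma\sqrt{N-k+1}}.
\]
Let $\rho_k$ be the density of $Y_k-\zeta_k$. By \eqref{shift} with $w=0$, $\|\nabla\rho_k\|_{L^1}\le C/(\varsigma\sqrt k)$. This vector contains the independent summand $\varsigma G_k$, so also $\|\nabla^2\rho_k\|_{L^1}\le C/\varsigma^2$.

Replacing the noises one at a time gives
\[
\E h(Y_N)-\E h(Y_N')=\sum_{k=1}^N\big(\E\varphi_k(\zeta_k)-\E\varphi_k(\zeta_k')\big),\qquad\varphi_k(w)=\int u_k(z)\rho_k(z-w)\,\dd z .
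\]
The preceding bounds show that
\begin{align*}
\|\nabla^3\varphi_k\|_\infty&\le C\Lip(g_k)\|\nabla\rho_k\|_{L^1}+C\|r_k\|_\infty\|\nabla^2\rho_k\|_{L^1}\\
&\le\frac C{\varsigma^2}\Big(\frac1{\sqrt{k(N-k+1)}}+\|r_k\|_\infty\Big).
\end{align*}
The sum over $k$ is at most $C/\varsigma^2$. The first two moments of $\zeta_k$ and $\zeta_k'$ agree, so Taylor's formula proves the lemma. \qed

\subsection{Proof of Lemma \ref{clt}}
By restricting to the range of $\Lambda$, we may assume that $\Lambda$ is invertible. Write $|v|_\Lambda=|\Lambda^{-1/2}v|$ and $Y=\sum\zeta_k$. Let $G\sim\mathcal N(0,\Lambda)$ be independent of $Y$. Let $h$ be $1$-Lipschitz with bounded derivatives of all positive orders. For $0<t<\pi/2$ put $\phi_t(x)=\E\nabla h(x\cos t+G\sin t)$. Gaussian integration by parts gives
\[
|\partial_v^j\phi_t|\le\sqrt{j!}\,(|v|_\Lambda\cot t)^j\le\sqrt{j!}\,(|v|_\Lambda/t)^j
\]
and
\begin{equation}\label{stein}
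\E h(Y)-\E h(G)=\int_0^{\pi/2}\sin t\;\E\big[\langle Y,\phi_t(Y)\rangle-\tr(\Lambda\nabla\phi_t(Y))\big]\dd t .
\end{equation}
Let $(\zeta_k')$ be an independent copy of $(\zeta_k)$, and put $D_k=\zeta_k'-\zeta_k$. Then $|D_k|\le2a$ and $\sum\E|D_k|_\Lambda^2=2d$. Exchanging $\zeta_k$ and $\zeta_k'$ shows that
\[
\E\langle\zeta_k,\phi_t(Y)\rangle=\tfrac12\E\langle D_k,\phi_t(Y+D_k)-\phi_t(Y)\rangle .
\]
The trapezoid rule gives
\[
\phi_t(Y+D_k)-\phi_t(Y)=\tfrac12\big(\nabla\phi_t(Y)+\nabla\phi_t(Y+D_k)\big)D_k+r_k,
\]
with $|r_k|\le C\min\{(|D_k|_\Lambda/t)^3,\,|D_k|_\Lambda/t\}$. By the same exchange, the two gradient terms contribute equally. So the expectation in \eqref{stein} equals
\[
\E\tr\big(\Gamma\nabla\phi_t(Y)\big)+\tfrac12\sum_k\E\langle D_k,r_k\rangle,\qquad\Gamma=\tfrac12\sum_kD_kD_k^{\rm T}-\Lambda .
\]
The matrix $\Gamma$ is a sum of independent centred matrices. Hence
\[
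\E\|\Gamma\Lambda^{-1/2}\|_{\HS}^2\le\tfrac14\sum_k\E|D_k|^2|D_k|_\Lambda^2\le2da^2.
\]
Also $\|\nabla\phi_t\,\Lambda^{1/2}\|_{\HS}\le\sqrt d/t$. The first term therefore contributes at most $Cda$ to \eqref{stein}. Since $\int_0^\infty t\min\{(s/t)^3,s/t\}\dd t=2s^2$, the second contributes at most $Ca\sum_k\E|D_k|_\Lambda^2\le Cda$. \qed

\end{document}
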